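\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\aujsqe}{\textup{AUJSQ}^{\textup{exp}}(\delta)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{algorithm}{Algorithm}

\title{Stability and Oscillations of Hyper-Scalable JSQ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In hyper-scalable load balancing, a dispatcher sends each job to a server with the lowest queue estimate, and the estimates are refreshed only occasionally. For asynchronous Poisson updates and exponential job sizes, Van der Boor, Borst and Van Leeuwaarden found the fixed point of the fluid limit, and left open whether it describes large systems in stationarity. Hellemans, Kielanski and Van Houdt conjectured that the analogous fixed point does so for all phase-type job sizes.

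We settle both questions. For exponential job sizes we prove that the fixed point is globally attracting and that the many-server and stationary limits commute, for every subcritical load and every update frequency. This identifies the limiting waiting-time distribution.

We then show that the phase-type conjecture is false. For suitable Erlang job sizes the fluid limit has a stable periodic orbit, a neighborhood of the fixed point has exponentially small stationary probability, and the queue lengths of two servers are not asymptotically independent.
\end{abstract}

\section{Introduction}

{\em Background and motivation.}
A dispatcher that feeds many servers has to pay for information about their queues. The Join-the-Shortest-Queue (JSQ) policy needs all of it. Sampling $d$ queues per job keeps the tail of the queue length distribution very light \cite{Mitzenmacher01,VDK96}. The Join-the-Idle-Queue (JIQ) scheme \cite{LXKGLG11} eliminates waiting in the many-server limit with one message per job \cite{Stolyar15}. When jobs are small, one would like to use fewer messages still.

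\medskip\noindent
{\em Hyper-scalable algorithms.}
Van der Boor, Borst and Van Leeuwaarden \cite{BBL19} proposed a family of schemes whose message rate can be made arbitrarily low. We study the following member, which they call $\aujsqe$ and which is called the push policy in \cite{HKV}.

\begin{algorithm}[Asynchronous Poisson updates]\label{alg}
The dispatcher stores a queue estimate for each server. An arriving job goes to a server chosen uniformly among those with the lowest estimate, and that estimate is raised by one. At the points of its own Poisson process of rate $\delta$, each server has its estimate reset to its true queue length.
\end{algorithm}

For exponential job sizes, \cite[Proposition~3]{BBL19} gives the fixed point of the fluid limit in closed form. Its queue length distribution has bounded support for every $\delta>0$. The consequences for stationary performance are conditional on an interchange of limits. As noted in \cite{BBL19}, this calls for global stability of the fluid limit, which is not established there.

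Hellemans, Kielanski and Van Houdt \cite{HKV} extended the fixed point to phase-type job sizes by the cavity method. They conjectured that the method is exact: as the system grows, the stationary states of the servers become independent, with the fixed point as their common law. They supported this by simulation. To our knowledge the conjecture has been open even for exponential job sizes. We prove it in that case and disprove it in general.

\medskip\noindent
{\em Discussion of additional related work.}
The cavity approach to load balancing was formulated by Bramson, Lu and Prabhakar \cite{BLP10}, who justified it for JSQ($d$) with service times of decreasing hazard rate \cite{BLP12}. Van Houdt \cite{VH19} proved global attraction for a class of monotone mean-field models with hyperexponential job sizes. Foss and Stolyar \cite{FS17} treated JIQ with general job sizes at loads below one half. These results do not cover Algorithm~\ref{alg}, whose drift is discontinuous and depends on outdated information. A different hyper-scalable scheme, which blocks jobs and has a product-form distribution, is analyzed in \cite{BBL21}.

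It is known that a mean-field model with a unique fixed point may oscillate. Bena\"im and Le Boudec \cite{BL08} give an example, and Rybko, Shlosman and Vladimirov \cite{RSV09} construct a closed queueing network with a periodic limit. Our example is an open system of identical FCFS servers with a single job class, and the conclusion concerns its stationary distribution.

Several tools are borrowed. Sums of tail probabilities serve as monotone coordinates in \cite{VDK96}. We use the fluctuation lemma of \cite{HHG85}, determine the direction of a Hopf bifurcation by harmonic balance as in \cite{MC79}, and compare entrance and exit probabilities in the manner of Freidlin and Wentzell \cite{FW}.

\medskip\noindent
{\em Organization of the paper.}
Section~\ref{sec:key} describes the model and the results. Section~\ref{sec:prel} introduces the fixed point and the fluid limit. Sections~\ref{sec:exp} and~\ref{sec:erl} treat exponential and Erlang job sizes, and Section~\ref{sec:conc} concludes. The more technical proofs are in the appendices.

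\section{Key findings and contributions}\label{sec:key}

There are $N$ identical FCFS servers with unlimited buffers. Jobs arrive as a Poisson process of rate $\lambda N$, with $0<\lambda<1$, and are dispatched by Algorithm~\ref{alg} with $\delta>0$. Job sizes are independent. Each consists of $k$ exponential phases of rate $k$, so the mean is one and $k=1$ is the exponential case.

\subsection{Large-system performance}

{\em Exactness of the fixed point.}
For $k=1$ and all $\lambda$ and $\delta$, every fluid trajectory converges to the fixed point of \cite{BBL19}, and so does the stationary state of the system as $N\to\infty$ (Theorem~\ref{thm:exp}).

\medskip\noindent
{\em Waiting times.}
The predictions based on that fixed point therefore hold unconditionally (Corollary~\ref{cor}). The limiting stationary queue length is at most $\lceil-\log(1-\lambda)/\log(1+\delta)\rceil$. Waiting vanishes exactly when $\delta\ge\lambda/(1-\lambda)$, and the limiting mean waiting time grows like $1/\delta$ as $\delta\downarrow0$.

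\subsection{Independent or not?}

{\em Failure of the cavity method.}
For each large $\delta$ there are an Erlang order $k$ and an interval of loads for which the fixed point is unstable, and the stationary system stays away from it with overwhelming probability. Two queue lengths then fail to be asymptotically independent along every subsequence (Theorem~\ref{thm:erl}).

\medskip\noindent
{\em Spontaneous synchronization.}
The following picture may help, although the proof does not rely on it. With nearly constant job sizes and a load close to one, a server acts as a clock that ticks once per job and slips only when it runs out of work. The chance of a slip depends on how many other servers have recently reported a completion and compete for the next jobs. This couples the clocks. In the regime we construct, the coupling aligns them faster than the variability of the job sizes spreads them out.

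\section{Notation and preliminaries}\label{sec:prel}

The state of a server is $s=(i,j,r)$, where $i$ is the queue length, $j=j(s)\ge i$ is the estimate, and $r$ is the phase of the job in service. We omit $r$ if $i=0$ or $k=1$. Let $s^+$ be the state after a job is assigned to a server in state $s$. Let $y^N_s(t)$ be the fraction of servers in state $s$ at time $t$. For a distribution $y$ on server states, $v_i$ and $w_j$ denote the mass with queue length $i$ and with estimate $j$. The norm $\|\cdot\|$ is that of $\ell^1$.

\begin{lemma}\label{lem:stab}
The system has a unique stationary distribution. Writing $y^N(\infty)$ for the stationary empirical distribution, we have $\sup_N\E\sum_j j^2w^N_j(\infty)<\infty$.
\end{lemma}

\subsubsection*{The fixed point}

For an integer $m\ge0$ and $\nu\in[0,\infty)$, the \emph{cavity chain} $(m,\nu)$ is a single server with estimate in $\{m,m+1\}$. It serves jobs as usual. At an update, which occurs at rate $\delta$, its queue length and estimate both become $\max(i,m)$. While its estimate is $m$, it also receives a job at rate $\nu$.

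By \cite[Section~4.2]{HKV}, there is exactly one pair $(m,\nu)$ for which the stationary probability of being busy equals $\lambda$. We write $y^*$ for the stationary law of that chain. Since jobs have unit mean, it receives jobs at average rate $\lambda$. For $k=1$, $y^*$ is the fixed point of \cite[Proposition~3]{BBL19}.

\subsubsection*{Fluid solutions}

Let $\Gamma$ be the generator of a server that undergoes only service and updates, and let $\one_s$ be the unit vector of state $s$. A \emph{fluid solution} is a path of probability vectors with $\sum_j jw_j(0)<\infty$ and
\begin{equation}\label{eq:fluid}
y(t)=y(0)+\int_0^t\Big[y(u)\Gamma+\sum_s\alpha_s(u)(\one_{s^+}-\one_s)\Big]du .
\end{equation}
Here the assignment rates $\alpha_s\ge0$ sum to $\lambda$ and satisfy, at almost every time and with $j=j(s)$,
\begin{equation}\label{eq:rules}
\alpha_s=0\ \text{ if } w_l>0\text{ for some }l<j,
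\qquad\quad
\alpha_sw_j=y_s\sum_{s':\,j(s')=j}\alpha_{s'} .
\end{equation}
For $k=1$ this describes the fluid limit of \cite{BBL19} in terms of assignment rates. The constant path $y^*$ is a fluid solution. We will not need uniqueness of fluid solutions.

\begin{lemma}\label{lem:fluid}
If $\sup_N\E\sum_j jw_j^N(0)<\infty$, then the processes $y^N$ are tight in $D([0,\infty),\ell^1)$, and every weak limit is almost surely a fluid solution.
\end{lemma}

Lemmas~\ref{lem:stab} and~\ref{lem:fluid} are proved in Appendix~\ref{app:fluid}.

The mean estimate in a fluid solution grows at rate at most $\lambda$, so \eqref{eq:fluid} may be summed against functions of linear growth. All differential relations below hold almost everywhere. Define
\[
Y_l=\sum_i(l-i)^+v_i,\qquad G_l=\sum_j(l-j)^+w_j,\qquad \Lambda_l=\sum_{s:\,j(s)\ge l}\alpha_s .
\]
Then
\begin{equation}\label{eq:G}
G_l'=\delta(Y_l-G_l)-\lambda+\Lambda_l .
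\end{equation}
If $G_l>0$, then $\Lambda_l=0$. Almost everywhere on $\{G_l=0\}$ we have $G_l'=0$, and hence $\Lambda_l=\lambda-\delta Y_l$. In both cases
\begin{equation}\label{eq:key}
\Lambda_l\le(\lambda-\delta Y_l)^+ .
\end{equation}
Suppose that $G_m=0$ on a time interval. Solving \eqref{eq:fluid} at the empty estimate levels $0,\dots,m-1$ in turn determines the rates $\alpha_s$ at those levels. Their sole effect is to lift each server that reports a queue length below $m$ to queue length and estimate $m$, as in the cavity chain.

Finally, we recall the \emph{fluctuation lemma}. If $\phi$ is bounded and locally absolutely continuous, there are times $t_n\to\infty$, outside any given null set, with $\phi(t_n)\to\limsup\phi$ and $\liminf\phi'(t_n)\ge0$. Indeed, otherwise $\phi'\le-c$ almost everywhere on $\{\phi>\limsup\phi-c\}$ at large times, for some $c>0$, which is impossible. The same holds with all inequalities reversed for $\liminf\phi$.

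\section{Exponential job sizes}\label{sec:exp}

In this section $k=1$. Subsection~\ref{sub:levels} shows that all estimates settle at two adjacent levels. Subsection~\ref{sub:conv} analyzes the dynamics on those levels and proves the following result.

\begin{theorem}[Global stability and interchange of limits]\label{thm:exp}
Let $k=1$, $0<\lambda<1$ and $\delta>0$.
\begin{enumerate}
\item[(a)] Every fluid solution satisfies $\sum_{i,j}(1+j)\,|y_{i,j}(t)-y^*_{i,j}|\to0$ as $t\to\infty$.
\item[(b)] $\E\sum_{i,j}(1+j)\,|y^N_{i,j}(\infty)-y^*_{i,j}|\to0$ as $N\to\infty$.
\end{enumerate}
\end{theorem}

Put $a=1/(1+\delta)$ and $\lambda_l=1-a^l$. For the rest of the section, $m\ge0$ and $\Delta\ge0$ are defined by
\[
\lambda_m<\lambda\le\lambda_{m+1},\qquad \Delta=\lambda_{m+1}-\lambda .
\]
By \cite[Proposition~3]{BBL19}, the cavity pair is $(m,\nu)$ with $\nu>0$ if $\Delta>0$, and it is $(m+1,0)$ if $\Delta=0$. In both cases the largest queue length under $y^*$ is $m+1$.

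\subsection{Bounds on the queue estimates}\label{sub:levels}

Fix a fluid solution and let $Z_l=\sum_i(i-l)^+v_i$, so that $Y_l=l-Z_0+Z_l$. A job joins a queue of length at least $l$ only if the estimate of that queue is at least $l$. Hence \eqref{eq:key} gives
\begin{equation}\label{eq:Z}
Z_l'\le\Lambda_l-Z_l+Z_{l+1}\le\big(\lambda-\delta(l-Z_0+Z_l)\big)^+-Z_l+Z_{l+1},
\end{equation}
with equality for $l=0$. The right-hand side is nondecreasing in every coordinate other than $Z_l$. This monotonicity yields a sharp upper bound.

\begin{lemma}\label{lem:upper}
As $t\to\infty$, the quantities $Z_{m+1}$, $\Lambda_{m+1}$ and $\sum_j(j-m-1)^+w_j$ tend to zero.
\end{lemma}

\begin{proof}
Let $Z^\circ_l$ and $Y_l^\circ$ belong to the queue length distribution that has mass $(1-(1-\lambda)(1+\delta)^l)^+$ above $l$. Then $Z^\circ_{m+1}=0$, and $\lambda-\delta Y^\circ_l=1-(1-\lambda)(1+\delta)^l$ for $l\le m+1$. In particular $\delta Y^\circ_{m+1}\ge\lambda$, and
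\begin{equation}\label{eq:Zcirc}
Z^\circ_l-Z^\circ_{l+1}=\big(\lambda-\delta(l-Z_0^\circ+Z_l^\circ)\big)^+\qquad\text{for all }l\ge0 .
\end{equation}

We first show that $Z_0$ is bounded. The differences $x_l=Z_l-Z^\circ_l$ satisfy
$x_l'\le\delta(x_0-x_l)^++x_{l+1}-x_l$.
Let $\phi=\sup_l(x_l-Z_0(0))^+$. Then $\phi(0)=0$, and $x_l'\le(1+\delta)\phi$ whenever $x_l>Z_0(0)$. Thus $\phi(t)\le(1+\delta)\int_0^t\phi$, which forces $\phi\equiv0$.

Let $z_l=\limsup Z_l$. Since $Z_0$ is bounded, there is $L\ge m+1$ such that $\Lambda_l\equiv0$ for all $l\ge L$. For such $l$ the function $Z_l$ is nonincreasing and $z_l=z_{l+1}$. As $z_l\le Z_l(0)\to0$ for $l\to\infty$, it follows that $z_L=0=Z_L^\circ$.

The fluctuation lemma applied to \eqref{eq:Z} gives
\[
z_l-z_{l+1}\le\big(\lambda-\delta(l-z_0+z_l)\big)^+ .
\]
Suppose that $\max_{l\le L}(z_l-Z_l^\circ)>0$, and let $l<L$ be the largest maximizer. Then $z_l-z_{l+1}>Z^\circ_l-Z^\circ_{l+1}$ and $z_l-z_0\ge Z_l^\circ-Z_0^\circ$. This contradicts \eqref{eq:Zcirc} and the last display. Hence $z_l\le Z_l^\circ$ for all $l\le L$.

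It follows that $Z_{m+1}\to0$ and $\liminf\delta Y_{m+1}\ge\delta(m+1-Z_0^\circ)=\delta Y^\circ_{m+1}\ge\lambda$. By \eqref{eq:key}, $\Lambda_{m+1}\to0$. Finally, $M=\sum_j(j-m-1)^+w_j$ satisfies $M'=\Lambda_{m+1}-\delta(M-Z_{m+1})$, so $M\to0$.
\end{proof}

For the lower bound, let $D_l=\sum_{j-i\ge l}y_{i,j}$ be the fraction of servers with at least $l$ unreported completions.

\begin{lemma}\label{lem:lower}
We have $G_m(t)=0$ for all large $t$, and $D_l\to a^l$ for $0\le l\le m$.
\end{lemma}

\begin{proof}
Assignments leave $j-i$ unchanged. Therefore $D_0=1$ and
\begin{equation}\label{eq:D}
D_l'\le D_{l-1}-(1+\delta)D_l\qquad(l\ge1),
\end{equation}
so $\limsup D_l\le a^l$. The inequality $(m-i)^+\le(m-j)^++\min(j-i,m)$ gives
\[
\limsup\delta(Y_m-G_m)\le\delta\sum_{l=1}^ma^l=\lambda_m<\lambda .
\]
By \eqref{eq:G}, at large times $G_m'$ is below a negative constant whenever $G_m>0$. So $G_m$ eventually vanishes. From then on, every server with $j-i<m$ is busy, and \eqref{eq:D} is an equality for $l\le m$.
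\end{proof}

\subsection{Convergence to the fixed point}\label{sub:conv}

Suppose that $m\ge1$. Define
\[
U=w_m,\qquad H=Y_{m+1}-\frac{\lambda_{m+1}}{\delta},\qquad C_l=\sum_{n=0}^ly_{m-n,m}\quad(0\le l<m),
\]
and $C_{-1}=0$. Let $\zeta=\Lambda_m-\Lambda_{m+1}\ge0$ be the rate of assignment to servers with estimate $m$. In these coordinates the dynamics are again asymptotically monotone.

\begin{lemma}\label{lem:two}
Up to terms that vanish as $t\to\infty$,
\begin{align}
\zeta&=\delta(a+C_0-H)-\Delta,\label{eq:zeta}\\
H'&=\Delta-H+C_{m-1},\qquad U'=\Delta+\delta H-\delta U,\label{eq:HU}\\
C_l'&=\delta(a+C_0)-(1+\delta)C_l+C_{l-1}-\zeta\,C_l/U\qquad(0\le l<m,\ U>0).\label{eq:C}
\end{align}
\end{lemma}

\begin{proof}
We use Lemmas~\ref{lem:upper} and~\ref{lem:lower} and drop vanishing terms. Since $C_0+y_{m+1,m+1}=1-D_1=1-a$, we have $v_0+\dots+v_m=a+C_0$. Thus $Y_m=Y_{m+1}-a-C_0$, and \eqref{eq:zeta} follows from $\Lambda_m=\lambda-\delta Y_m$.

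Updates bring servers into state $(m,m)$ at rate $\delta(v_0+\dots+v_m)$. Together with \eqref{eq:rules}, this gives \eqref{eq:C}. It also gives $U'=\delta(a+C_0)-\delta U-\zeta$, which is the second equation in \eqref{eq:HU}.

For $j\in\{m,m+1\}$ and $i\le j$,
\[
m+1-i=\one\{i=0\}+\min(j-i,m)+\one\{j=m,\ i\ge1\}.
\]
Summing against $y$ yields $Y_{m+1}=v_0+\lambda_m/\delta+C_{m-1}$, that is,
\begin{equation}\label{eq:v0}
v_0=H+a^{m+1}-C_{m-1}.
\end{equation}
Since $Z_{m+1}'\to0$, we have $H'=-Z_0'=1-\lambda-v_0$. This is the first equation in \eqref{eq:HU}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
(a) It suffices to show that each coordinate converges to a limit that does not depend on the solution. The limit is then $y^*$, which is itself a solution, and Lemma~\ref{lem:upper} controls the weighted tail.

If $m=0$, then $Z_1\to0$ and $Z_0'=\lambda-Z_0+Z_1$, so $y_{1,1}\to\lambda$. Next, $y_{0,1}'=y_{1,1}-\delta y_{0,1}+o(1)$ gives $y_{0,1}\to\lambda/\delta$. The remaining mass goes to $y_{0,0}$.

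Now let $m\ge1$. Put $\bar C_l=\limsup C_l$, $\hat H=\Delta+\bar C_{m-1}$ and $\hat U=\Delta/\delta+\hat H$. By \eqref{eq:HU}, $\limsup H\le\hat H$ and $\limsup U\le\hat U$. Suppose that $\hat U>0$, and put $\hat\kappa=\delta(a+\bar C_0)/\hat U$. We claim that
\begin{equation}\label{eq:claim}
(1+\hat\kappa)\bar C_l\le\hat\kappa\hat U+\bar C_{l-1}\qquad(0\le l<m).
\end{equation}
This is trivial if $\bar C_l=0$. Otherwise, evaluate \eqref{eq:C} along the sequence that the fluctuation lemma provides for $C_l$. As $\zeta\ge0$, we may replace $U$ by $\hat U$. Substituting \eqref{eq:zeta} then gives, along that sequence,
\[
0\le\limsup\Big[\delta(a+C_0)\Big(1-\frac{\bar C_l}{\hat U}\Big)+(\delta H+\Delta)\frac{\bar C_l}{\hat U}-(1+\delta)\bar C_l+C_{l-1}\Big].
\]
The bracket is nondecreasing in $C_0$, $H$ and $C_{l-1}$, because $0\le\bar C_l\le\hat U$. Replace these by $\bar C_0$, $\hat H$ and $\bar C_{l-1}$. Since $\delta\hat H+\Delta=\delta\hat U$, the claim follows.

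The function $\psi(\kappa)=\kappa\,(1-\delta/(1+\kappa))$, $\kappa>0$, is strictly increasing where it is positive. For $u>0$, let $\kappa(u)$ be the unique solution of $\psi(\kappa)=\delta a/u$. Then $\kappa(u)$ is decreasing, and $f(u)=u(1+\kappa(u))^{-m}$ is positive and strictly increasing.

The case $l=0$ of \eqref{eq:claim}, combined with $\hat\kappa\hat U=\delta a+\delta\bar C_0$, gives $\psi(\hat\kappa)\le\delta a/\hat U$. Thus $\hat\kappa\le\kappa(\hat U)$. Also, \eqref{eq:claim} says that $\hat U-\bar C_l\ge(\hat U-\bar C_{l-1})/(1+\hat\kappa)$. Iterating,
\begin{equation}\label{eq:sandwich}
\frac{\Delta}{a\delta}=\hat U-\bar C_{m-1}\ge\frac{\hat U}{(1+\hat\kappa)^m}\ge f(\hat U).
\end{equation}
If $\Delta=0$, this is impossible. In that case $\hat U=0$, so $U$ and all $C_l$ tend to zero, and so does $H$ by \eqref{eq:HU}.

If $\Delta>0$, define $\check H$, $\check U$ and $\check\kappa$ in the same way from the lower limits of the $C_l$. Then $\liminf H\ge\check H$ and $\liminf U\ge\check U>0$, and the lower limit of each $C_l$ is at most $\check U$. The argument above therefore applies with all inequalities reversed, and gives $\Delta/(a\delta)\le f(\check U)$. Since $\check U\le\hat U$, both are equal to $u^*=f^{-1}(\Delta/(a\delta))$, and all the inequalities are equalities. Consequently
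\[
U\to u^*,\qquad H\to u^*-\Delta/\delta,\qquad C_l\to u^*\big(1-(1+\kappa(u^*))^{-l-1}\big).
\]

In both cases, the limits of $U$ and the $C_l$ determine those of all $y_{i,m}$. The limits of $D_1,\dots,D_m$ then determine those of $y_{i,m+1}$ for $i\ge2$. Equation~\eqref{eq:v0} determines the limit of $y_{0,m+1}$, and normalization that of $y_{1,m+1}$.

(b) Start each system in stationarity. By Lemmas~\ref{lem:stab} and~\ref{lem:fluid}, every subsequence has a further subsequence converging to a stationary process whose paths are fluid solutions. These paths tend to $y^*$ by (a), so by stationarity they equal $y^*$. Hence $y^N(\infty)\to y^*$ in probability. The second-moment bound in Lemma~\ref{lem:stab} turns this into (b).
\end{proof}

\begin{corollary}[Stationary performance]\label{cor}
Let $k=1$ and $N\to\infty$. The stationary states of any fixed number of servers become independent with law $y^*$. The stationary waiting time converges in distribution and in mean to a random variable that is, with probability $v^*_{i+1}/\lambda$, a sum of $i$ independent unit exponentials. The limiting mean is zero if and only if $\delta\ge\lambda/(1-\lambda)$. As $\delta\downarrow0$, it is asymptotic to
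\[
\frac{-\log(1-\lambda)-\lambda}{\lambda\delta}.
\]
\end{corollary}

\begin{proof}
Independence follows from Theorem~\ref{thm:exp}(b) and exchangeability. By level crossing, a stationary arrival joins a queue of length $i$ with probability $\E v^N_{i+1}(\infty)/\lambda$. This gives the limit law, whose mean is $\sum_iiv^*_i/\lambda-1$. The mean vanishes exactly when $m=0$. Under $y^*$, completions are reported at rate $\lambda$, so $\sum_iiv_i^*=\sum_jjw^*_j-\lambda/\delta$. Here $\sum_jjw_j^*\in[m,m+1]$, and $\delta m\to-\log(1-\lambda)$ as $\delta\downarrow0$.
\end{proof}

\section{Erlang job sizes}\label{sec:erl}

We now show that Theorem~\ref{thm:exp} does not extend to phase-type job sizes. Subsection~\ref{sub:dyn} describes the fluid limit near the fixed point. Subsection~\ref{sub:hopf} exhibits a supercritical Hopf bifurcation, and Subsection~\ref{sub:stat} draws the consequences for the stationary distribution.

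\begin{theorem}[Failure of asymptotic independence]\label{thm:erl}
For every sufficiently large $\delta$ there are an integer $k$ and a nonempty open interval in $(0,1)$ such that the following holds for Erlang-$k$ job sizes and each $\lambda$ in that interval.
\begin{enumerate}
\item[(a)] The fixed point $y^*$ is unstable, and there is a nonconstant periodic fluid solution. Its orbit is asymptotically stable for the dynamics on the estimate levels $1$ and $2$.
\item[(b)] There are $\rho_0,c>0$ such that $\Pr(\|y^N(\infty)-y^*\|\le\rho_0)\le\ee^{-cN}$ for all large $N$.
\item[(c)] There is no subsequence along which the joint stationary law of the queue lengths of two servers converges to a product measure.
\end{enumerate}
\end{theorem}

\subsection{Fluid-limit dynamics}\label{sub:dyn}

Let $\cS_1$ be the set of the $3k+2$ states with estimate $1$ or $2$. For a probability vector $x$ on $\cS_1$, let $p_1,p_2$ be the masses of idle servers with estimate $1,2$. Let $f_r,g_r,h_r$ be the masses in phase $r$ with $(i,j)=(1,1),(1,2),(2,2)$, respectively. Put $I=p_1+p_2$ and $U=p_1+\sum_rf_r$.

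In the region $\cD=\{U>0,\ \delta I<\lambda\}$, an idle server that reports gets a job at once. The remaining jobs go to each server with estimate $1$ at rate $\nu=(\lambda-\delta I)/U$. The solutions of the following analytic system in $\cD$ are thus fluid solutions:
\begin{equation}\label{eq:ode}
\begin{aligned}
f_r'&=kf_{r-1}-(k+\nu)f_r+\delta g_r, & kf_0&=\delta I,\\
g_r'&=kg_{r-1}-(k+\delta)g_r, & kg_0&=kh_k+\nu p_1,\\
h_r'&=kh_{r-1}-kh_r+\nu f_r, & h_0&=0,\\
p_1'&=kf_k-(\delta+\nu)p_1, & p_2'&=kg_k-\delta p_2 .
\end{aligned}
\end{equation}
Here $1\le r\le k$. We eliminate the phases to obtain equations whose number does not grow with $k$.

Let $b=k(f_0+g_0)$ and $F=k(f_k+g_k+h_k)$ be the rates at which services start and end. Let $d=p_1+2p_2+\sum_rg_r$ be the mean number of unreported completions. Summing the equations in \eqref{eq:ode} gives
\[
I'=F-b,\qquad d'=F-\delta d,\qquad U'=\delta d-\lambda .
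\]
Put $\eta=\nu-\delta$ and $W=U+d-\lambda/\delta$. Then $W'=F-\lambda$, and
\begin{equation}\label{eq:UWb}
U=\frac{\lambda-\delta I}{\delta+\eta},\qquad W=U+\frac{U'}{\delta},\qquad b=\lambda+(W-I)' .
\end{equation}

Now consider a constant or periodic solution. Let $S$ be a job size, and write $K\phi(t)=\E\,\phi(t-S)$. The busy mass is $1-I(t)=\int_0^\infty b(t-u)\Pr(S>u)\,du$. Inserting the formula for $b$ and integrating by parts gives
\begin{equation}\label{eq:W}
W-KW=1-\lambda-KI .
\end{equation}
Next, let $e(t,u)=\exp(-\int_{t-u}^t\eta)$. Following a service from its start, and conditioning on the first update during it, we find
\begin{equation}\label{eq:I}
\begin{aligned}
kg_k(t)&=\E\big[\ee^{-\delta S}(b-\delta I)(t-S)\big],\\
kf_k(t)&=\delta\,\E\Big[\ee^{-\delta S}\Big(I(t-S)\,e(t,S)+(b-\delta I)(t-S)\int_0^Se(t,u)\,du\Big)\Big],\\
I(t)&=\int_0^\infty\big[\ee^{-2\delta\tau}e(t,\tau)\,kf_k(t-\tau)+\ee^{-\delta\tau}kg_k(t-\tau)\big]d\tau .
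\end{aligned}
\end{equation}

\subsubsection*{Choice of parameters}

Define
\[
V(\xi)=\int_0^1\ee^{-\xi u}du,\qquad \cV[\eta](t)=\int_0^1e(t,u)\,du .
\]
Fix $\xi_c<0$ close to zero; how close is specified in Appendix~\ref{app:hopf} and does not depend on $\delta$. Put
\begin{equation}\label{eq:param}
\sigma=\frac{-\xi_cV(\xi_c)}{4\pi^2(\xi_c^2+4\pi^2)}>0,\qquad
\eps=\tfrac12\delta^2\ee^{-\delta},\qquad
k=\Big\lceil\frac1{2\sigma\eps}\Big\rceil .
\end{equation}
In Subsections~\ref{sub:dyn} and~\ref{sub:hopf} and their proofs, limits are taken as $\delta\to\infty$.

The measure $2\delta\ee^{-2\delta\tau}d\tau\otimes\ee^{\delta-\delta u}\Pr(S\in du)$ converges to the unit mass at $(\tau,u)=(0,1)$, and each of its exponential moments stays bounded. For bounded $\eta$, the right-hand side of the equation for $I$ in \eqref{eq:I} depends on $I$ through a linear operator of supremum norm $O(\delta\ee^{-\delta})$. A Neumann series therefore solves \eqref{eq:I} as $I=\cI[\eta,b]$. This functional is linear in $b$ and analytic in $\eta$, and
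\begin{equation}\label{eq:Ilim}
\|\cI[\eta,b]\|_\infty=O(\ee^{-\delta})\|b\|_\infty,\qquad 2\ee^\delta\,\cI[\eta,1]\to\cV[\eta].
\end{equation}

For $\xi$ near $\xi_c$, let $x^*(\xi)$ be the stationary law of the cavity chain $(1,\delta+\xi)$, and let $\lambda(\xi)$ be its probability of being busy. For $\lambda=\lambda(\xi)$ we have $y^*=x^*(\xi)$. This is an equilibrium of \eqref{eq:ode} in $\cD$, with positive coordinates, $b=\lambda$ and $U\sim1/\delta$. Since $1-\lambda(\xi)=\cI[\xi,\lambda(\xi)]$,
\begin{equation}\label{eq:lamlim}
2\ee^\delta(1-\lambda(\xi))\to V(\xi),
\end{equation}
uniformly for complex $\xi$ near $\xi_c$. We use $\xi$ as the bifurcation parameter.

\subsection{Fixed-point analysis}\label{sub:hopf}

Let $J(\xi)$ be the Jacobian of \eqref{eq:ode} at $x^*(\xi)$, acting on vectors with sum zero. Its only possible unstable eigenvalues will turn out to be close to $2\pi\ii n+\eps\mu_n(\xi)$, where
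\begin{equation}\label{eq:mu}
\mu_0(\xi)=V'(\xi),\qquad \mu_n(\xi)=-\frac{V(\xi)}{\xi+2\pi\ii n}-4\pi^2\sigma n^2\quad(n\in\mathbb Z\setminus\{0\}).
\end{equation}
The first term of $\mu_n$ has positive real part for $\xi<0$ and represents the coupling of the servers. The second is the damping caused by the variance of the job sizes. By \eqref{eq:param}, they balance at $\xi=\xi_c$ for $n=\pm1$.

\begin{lemma}\label{lem:spec}
For large $\delta$ there is $\xi_\delta$, with $\xi_\delta\to\xi_c$, such that $J(\xi_\delta)$ has a pair of simple eigenvalues $\pm\ii(2\pi+\eps\gamma_\delta)$, where $\gamma_\delta\to\im\mu_1(\xi_c)$. All other eigenvalues have negative real part. The pair enters the right half-plane with nonzero speed as $\xi$ decreases through $\xi_\delta$, and its eigenvectors perturb $\nu$ at first order.
\end{lemma}

We use the Hopf theorem for analytic systems in the following form; see \cite[Chapter~1]{HKW} and \cite[Chapters~3 and~5]{Kuz}. Under the spectral conditions of Lemma~\ref{lem:spec}, there is a family of periodic solutions that depends analytically on a small amplitude $A$. Their frequency $\omega$ and parameter value
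\[
\xi=\xi_\delta+\xi_2A^2+O(A^4)
\]
are even in $A$. Suppose that $\xi_2\ne0$ and that the family lies on the side of $\xi_\delta$ where the equilibrium is unstable. Then, for each $\xi$ on that side close to $\xi_\delta$, the periodic orbit is asymptotically stable. Moreover, it attracts all points near the equilibrium outside the local stable manifold, which has codimension two.

By the last assertion of Lemma~\ref{lem:spec}, we may normalize amplitude and phase so that the first harmonic of $\eta$ is $A\cos\omega t$.

\begin{lemma}\label{lem:dir}
For large $\delta$ we have $\xi_2<0$.
\end{lemma}

Lemmas~\ref{lem:spec} and~\ref{lem:dir} are proved in Appendix~\ref{app:hopf}. They give Theorem~\ref{thm:erl}(a) for all $\xi$ slightly below $\xi_\delta$. These values correspond to an open interval of loads, because $\lambda(\xi)$ is continuous and, by uniqueness of the cavity pair, injective.

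\subsection{The stationary distribution}\label{sub:stat}

Instability alone does not stop the stationary distribution from concentrating at $y^*$, since trajectories might keep returning there. The stable periodic orbit rules this out. From now on $\delta$, $k$ and $\lambda$ are fixed as above.

Let $\Phi_t$ be the flow of \eqref{eq:ode} in $\cD$. Let $x^N$ be the restriction of $y^N$ to $\cS_1$, normalized to mass one. Call a configuration \emph{$\rho$-clean} if at most $\rho N$ servers have estimate at least $3$ and at most $2\rho N$ have estimate $0$.

\begin{lemma}\label{lem:track}
Let $T>0$, and let $\mathcal K\subset\cD$ be a compact set whose orbits remain in $\cD$ on $[0,T]$. There is a constant $C$, and for each small $\rho>0$ a constant $c>0$, such that the following holds for large $N$. If the initial configuration is $\rho$-clean and $x^N(0)\in\mathcal K$, then with probability at least $1-\ee^{-cN}$ the configuration at time $T$ is $\rho$-clean and $\|x^N(T)-\Phi_T(x^N(0))\|\le C\rho$.
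\end{lemma}

The proof is in Appendix~\ref{app:track}.

\begin{proof}[Proof of Theorem~\ref{thm:erl}(b)]
Write $X(t)$ for the configuration at time $t$. Choose a compact neighborhood $\cN$ of the periodic orbit that lies in its basin of attraction, so that $y^*\notin\cN$. Choose $T$ with $\Phi_T(\cN)\subset\operatorname{int}\cN$. For a small fixed $\rho$, let $\cT$ be the set of $\rho$-clean configurations with $x^N\in\cN$. By Lemma~\ref{lem:track}, there is $c_1>0$ such that
\begin{equation}\label{eq:exit}
\Pr(X(T)\notin\cT)\le\ee^{-c_1N}\qquad\text{for every initial configuration in }\cT .
\end{equation}

Next we show that $\cT$ is much easier to enter. The service and update transitions within $\cS_1$ form a connected graph. The corresponding vectors $\one_{s'}-\one_s$ therefore span the vectors with sum zero, and one of them is not tangent to the stable manifold at $y^*$. For that transition $s\to s'$ and all small $\tau>0$, the point $x_\tau=y^*+\tau(\one_{s'}-\one_s)$ is attracted to the periodic orbit.

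Let $\mathcal B$ be the set of configurations with $\|y^N-y^*\|\le\rho_0$. For small $\rho_0$ and $\tau$, start in $\mathcal B$ and consider the event that the only transitions in $[0,\tau]$ are $n_0=\lfloor\tau N\rfloor$ transitions of type $s\to s'$. Throughout this event, that transition has rate at least $c_2N$ for a constant $c_2>0$. The total transition rate is at most $(\lambda+k+\delta)N$. So the event has probability at least
\[
\ee^{-(\lambda+k+\delta)\tau N}\frac{(c_2\tau N)^{n_0}}{n_0!}\ge\ee^{-C_1\tau N},
\]
where $C_1$ does not depend on $\tau$ or $\rho_0$.

Fix $\tau$ with $C_1\tau\le c_1/2$, and then an integer $n$ with $\Phi_{nT-\tau}(x_\tau)\in\operatorname{int}\cN$. On the above event, $X(\tau)$ is $\rho_0$-clean and $x^N(\tau)=x_\tau+O(\rho_0+1/N)$. Take $\rho_0\le\rho$ so small that $\mathcal B\cap\cT=\emptyset$ and that Lemma~\ref{lem:track} puts $X(nT)$ in $\cT$ with conditional probability at least $1/2$.

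In stationarity, the probabilities of entering and of leaving $\cT$ between times $0$ and $nT$ are equal. Using \eqref{eq:exit},
\[
\begin{aligned}
\tfrac12\ee^{-c_1N/2}\,\Pr(X(0)\in\mathcal B)
&\le\Pr(X(0)\notin\cT,\ X(nT)\in\cT)\\
&=\Pr(X(0)\in\cT,\ X(nT)\notin\cT)\le n\ee^{-c_1N}.
\end{aligned}
\]
This proves (b) with any $c<c_1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:erl}(c)]
Suppose that the joint law converges to a product measure along some subsequence. By exchangeability, the variance of each $v_i^N(\infty)$ tends to zero, so these fractions converge to constants. By Lemmas~\ref{lem:stab} and~\ref{lem:fluid}, along a further subsequence the stationary processes converge to a stationary fluid solution $y(t)$. In this solution every $Y_l$ is a deterministic constant.

Equation~\eqref{eq:G} then gives $G_l(t)\to(Y_l-\lambda/\delta)^+$. By stationarity, $G_l$ is identically equal to this limit. Let $m=\max\{l:\delta Y_l\le\lambda\}$. Then $G_m=0$, while $w_m=G_{m+1}$ is a positive constant. Hence $\Lambda_{m+1}=0$, and jobs go to each server with estimate $m$ at the constant rate $\nu=(\lambda-\delta Y_m)/w_m$.

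Thus $y(t)$ solves the forward equations of the cavity chain $(m,\nu)$, with states of higher estimate added as transient states. By stationarity, $y(t)$ is the stationary law of that chain. The chain receives jobs at rate $\delta Y_m+\nu w_m=\lambda$, so it is busy with probability $\lambda$. Uniqueness of the cavity pair gives $y(t)=y^*$. Hence $y^N(\infty)\to y^*$ in probability along the subsequence, contradicting (b).
\end{proof}

\section{Conclusions}\label{sec:conc}

For exponential job sizes, the fixed point of $\aujsqe$ gives the exact many-server stationary behavior at every load and update frequency. For phase-type job sizes this is false in general. The fixed point is still unique, but the servers can synchronize even though their updates are independent.

The counterexample uses a very high Erlang order and a load exponentially close to one in $\delta$. It is therefore compatible with the simulations in \cite{HKV}. We have not computed explicit parameter values, nor the error that the cavity method makes in the mean waiting time.

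Our arguments give no rate of convergence in Theorem~\ref{thm:exp}, and they do not address the deterministic or synchronous update schemes of \cite{BBL19}. It also remains open which job size distributions make the fixed point exact. Those with decreasing hazard rate are natural candidates.

\appendix

\section{Proofs of Section~\ref{sec:prel}}\label{app:fluid}

\subsection{Proof of Lemma~\ref{lem:stab}}

For a given server, let $q$ be the number of remaining service phases divided by $k$, and let $d=j-i$. Then $q\le j\le q+d+1$. Let $\Psi$ be the sum over all servers of $q^3+Bd^2$, for a constant $B$.

An arrival raises $\Psi$ by at most $3(j+1)^2$, where $j$ is the lowest estimate. This is at most the average of $3(j+1)^2$ over all servers. Service contributes at most $-3q^2+3q+Bk(2d+1)$ per server to the drift, and updates contribute $-B\delta d^2$. The drift of $\Psi$ is thus at most the sum over all servers of
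\[
3\lambda(q+d+2)^2-3q^2+3q+Bk(2d+1)-B\delta d^2 .
\]
Since $\lambda<1$, for large $B$ this is at most $C-cj^2$, with $C,c>0$ independent of $N$. The empty configuration with zero estimates is reachable from every configuration. The Foster--Lyapunov criterion now gives a unique stationary distribution, with $\E\sum_jj^2w_j^N(\infty)\le C/c$. \qed

\subsection{Proof of Lemma~\ref{lem:fluid}}

Let $\alpha^N_s=\lambda y^N_s/w^N_{j(s)}$ if $j(s)$ is the lowest estimate in the system, and $\alpha_s^N=0$ otherwise. Each coordinate of $(y^N,\alpha^N)$ satisfies \eqref{eq:fluid} up to a martingale. This martingale has jumps of size $1/N$ and jump rate $O(N)$, so it vanishes uniformly on compact intervals in probability.

The mean estimate on $[0,T]$ is at most its initial value plus the number of arrivals divided by $N$. Its supremum on $[0,T]$ is therefore tight. This gives compact containment in $\ell^1$. It also confines the assignments, with high probability, to a fixed finite set of states, since the lowest estimate is at most the mean.

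The integrals in \eqref{eq:fluid} are uniformly Lipschitz. Hence $y^N$ and the paths $\int_0^t\alpha_s^N$ are jointly tight, with continuous limits. By Skorokhod's theorem we may assume locally uniform almost sure convergence along a subsequence. The limit satisfies \eqref{eq:fluid} with rates that sum to $\lambda$, and its initial mean estimate is finite by Fatou's lemma.

Suppose that $w_l(t)>0$ in the limit. Then $w_l^N$ is bounded away from zero near $t$ for large $N$. On that neighborhood $\alpha_s^N=0$ for $j(s)>l$, while for $j(s)=l$ we have $\alpha^N_s=(y^N_s/w^N_l)\sum_{j(s')=l}\alpha^N_{s'}$ with a uniformly convergent ratio. Integrating and passing to the limit gives \eqref{eq:rules}; its second part is trivial where $w_j=0$. \qed

\section{Proofs of Section~\ref{sub:hopf}}\label{app:hopf}

The choice \eqref{eq:param} gives $\re\mu_{\pm1}(\xi_c)=0$ and $\re\mu_n(\xi_c)<0$ for all other $n$. The derivative $\mu_1'$ does not depend on $\sigma$, and $\re\mu_1'(0)=-1/(4\pi^2)$. We take $\xi_c$ so close to zero that $\re\mu_1'(\xi_c)<0$. One further smallness condition arises in Appendix~\ref{app:dir}.

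\subsection{Proof of Lemma~\ref{lem:spec}}

{\em The characteristic equation.}
Consider a solution of the linearized system that is proportional to $\ee^{zt}$, with $\re z\ge-1$. Tildes denote its amplitudes, and $U$ and $\nu$ denote equilibrium values. Write $\hat S=(1+z/k)^{-k}$.

The linearized forms of \eqref{eq:UWb}--\eqref{eq:I} apply, because the integrals involved converge for these $z$. From \eqref{eq:I} we get
\[
\tilde I=r_b(z)\,\tilde b+r_\nu(z)\,\tilde\nu ,
\]
with analytic coefficients. Uniformly in $\re z\ge-1$, both $r_b$ and $r_\nu$ are $O(\ee^{-\delta})$. Moreover $zr_b=O(\delta\ee^{-\delta})$, since $I'=kf_k+kg_k-\delta I-\nu p_1$ and each term on the right responds to $\tilde b$ with a coefficient $O(\delta\ee^{-\delta})$. As in \eqref{eq:Ilim}, locally uniformly,
\begin{equation}\label{eq:rlim}
2\ee^\delta r_\nu(z)\to-\int_0^1\ee^{-\xi u}\,\frac{1-\ee^{-zu}}{z}\,du=\frac{V(\xi+z)-V(\xi)}{z}.
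\end{equation}
From \eqref{eq:UWb} we get
\begin{equation}\label{eq:lin}
\tilde U=\frac{\tilde W}{1+z/\delta},\qquad \tilde\nu=-\frac{\nu\tilde U+\delta\tilde I}{U},\qquad \tilde b=z(\tilde W-\tilde I).
\end{equation}
Eliminating these three amplitudes gives $\tilde I=-R(z)\tilde W$, where
\[
R(z)=\frac{\nu r_\nu/\big(U(1+z/\delta)\big)-zr_b}{1+zr_b+\delta r_\nu/U}.
\]
Since $\nu/U\sim\delta^2$, we have $R=O(\eps)$ uniformly in $\re z\ge-1$, and $R/\eps$ has the limit in \eqref{eq:rlim}. Equation~\eqref{eq:W} becomes $(1-\hat S)\tilde W=-\hat S\tilde I$, that is, $\chi(z)\tilde W=0$ with
\[
\chi(z)=(1+z/k)^k-1-R(z).
\]

The amplitude $\tilde W$ determines $\tilde I$, $\tilde b$ and $\tilde\nu$, and these determine all coordinates through \eqref{eq:ode}. So every eigenvalue with $\re z\ge-1$ is a zero of $\chi$, and its eigenspace is one-dimensional with $\tilde W\neq0$. By \eqref{eq:lin} and $R=O(\eps)$, for bounded $z$ we also have $\tilde\nu\ne0$. A Jordan chain would give a solution with $W$-component $(t+\mathrm{const})\ee^{zt}$. The same elimination applied to that solution yields $\chi'(z)=0$.

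Conversely, let $\chi(z)=0$. Put $\tilde W=1$ and $\tilde I=-R$, and define $\tilde U,\tilde\nu,\tilde b$ by \eqref{eq:lin}. Solve the linearized equations \eqref{eq:ode} with the given $\tilde\nu$ and with inputs $k\tilde f_0=\delta\tilde I$ and $k\tilde g_0=\tilde b-\delta\tilde I$. We check that the resulting vector is an eigenvector.
\begin{itemize}
\item Its idle mass is $\tilde I$, by the definition of $R$.
\item Its completion rate is $\tilde F=\hat S\tilde b=z$. So $\tilde b=\tilde F-z\tilde I$, which is the boundary condition for $g_0$.
\item Its total mass is $\tilde I+(1-\hat S)(1+R)=0$.
\item Its mass $\tilde U_1$ at estimate $1$ satisfies $(z+\nu)\tilde U_1=\delta\tilde F/(z+\delta)-\delta\tilde I-U\tilde\nu=(z+\nu)\tilde U$. So $\tilde U_1=\tilde U$, and $\tilde\nu$ is the correct perturbation of $\nu$.
\end{itemize}
Hence simple zeros of $\chi$ are simple eigenvalues.

\medskip\noindent
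{\em Location of the zeros.}
If $\chi(z)=0$ and $\re z\ge0$, then $|1+z/k|^k\le1+O(\eps)$. This gives $2\re z+|z|^2/k=O(\eps)$. As $k\eps$ is bounded, so is $z$, and then $\ee^z=1+O(\eps)$. Thus $z=2\pi\ii n+\eps\mu$ with $n$ and $\mu$ bounded.

For such $z$ we have $(1+z/k)^k=1+\eps(\mu+4\pi^2\sigma n^2)+o(\eps)$. The limit in \eqref{eq:rlim} at $z=2\pi\ii n$ equals $-V(\xi)/(\xi+2\pi\ii n)$ for $n\ne0$, and $V'(\xi)$ for $n=0$. Therefore
\[
\eps^{-1}\chi(2\pi\ii n+\eps\mu)\to\mu-\mu_n(\xi),
\]
locally uniformly in complex $\mu$ and in complex $\xi$ near $\xi_c$. By Hurwitz's theorem, for each $n$ there is exactly one zero with $\mu$ in a given large disc. It is simple and analytic in $\xi$, and it converges to $\mu_n(\xi)$ together with its derivative in $\xi$. The signs recorded at the start of this appendix now give the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:dir}}\label{app:dir}

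Write $\theta=\omega t$ and $\omega=2\pi+\eps\gamma$. Modulo $A^4$, the family of periodic solutions has the form
\begin{equation}\label{eq:jet}
\eta=\xi_\delta+A\cos\theta+A^2\eta_2(\theta)+A^3\eta_3(\theta),\qquad
\xi=\xi_\delta+\xi_2A^2,\qquad \gamma=\gamma_\delta+\gamma_2A^2,
\end{equation}
where $\eta_2$ and $\eta_3$ have no first harmonic. The coefficient of $A^n$ in the solution is a trigonometric polynomial of degree at most $n$. This follows by solving \eqref{eq:ode} order by order, since $\ii n\omega$ is not an eigenvalue at $A=0$ for $|n|\ne1$.

We can therefore work in the finite-dimensional algebra $\cP$ of expressions $\sum_{n\le3}A^n\phi_n(\theta)$ modulo $A^4$, with $\phi_n$ a trigonometric polynomial of degree at most $n$. On $\cP$, the time derivative acts as $\omega\partial_\theta$, and a delay by $u$ acts as $\theta\mapsto\theta-\omega u$.

\medskip\noindent
{\em The limiting equation.}
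Take any data of the form \eqref{eq:jet} with bounded coefficients, and put $\lambda=\lambda(\xi)$. Expanding the exponentials in \eqref{eq:I} shows that \eqref{eq:Ilim} also holds in $\cP$. In particular, $\cI[\eta,\cdot\,]$ has norm $O(\ee^{-\delta})$. Hence \eqref{eq:UWb} and $I=\cI[\eta,b]$ determine $U,W,b,I\in\cP$ uniquely. Uniformly in the data, and with errors $o(1)$,
\[
b\approx1,\qquad 2\ee^\delta I\approx\cV[\eta],\qquad \delta^2(W-1/\delta)\approx-\eta,\qquad
\eps^{-1}(1-K)\approx\gamma\partial_\theta-4\pi^2\sigma\partial_\theta^2 .
\]
Here $\cV$ is evaluated at frequency $2\pi$. The last relation follows from the expansion of $(1+z/k)^k$ at $z=\ii n\omega$ given above.

Multiply \eqref{eq:W} by $2\ee^\delta=\delta^2/\eps$, and use \eqref{eq:lamlim} and the fact that $1-K$ annihilates constants. The resulting equation in $\cP$ converges to
\begin{equation}\label{eq:limit}
\gamma\,\partial_\theta\eta-4\pi^2\sigma\,\partial_\theta^2\eta=\cV[\eta]-V(\xi),
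\end{equation}
with $\xi_c$ and $\gamma_c=\im\mu_1(\xi_c)$ in place of $\xi_\delta$ and $\gamma_\delta$.

The unknowns $(\xi_2,\gamma_2,\eta_2,\eta_3)$ have ten real components. Each is multiplied by $A^2$ or $A^3$, so the equation is affine in them, both before and in the limit. The mean and second harmonic at order $A^2$, together with all harmonics at order $A^3$, form a system of ten real affine equations. Its coefficients converge as $\delta\to\infty$.

The limiting system depends continuously on $\xi_c$, up to and including $\xi_c=0$, where $\sigma=0$ and $\gamma_c=1/(2\pi)$. It suffices to show that at $\xi_c=0$ the system is nonsingular and its solution has $\xi_2<0$. The same is then true for $\xi_c<0$ close to zero, and hence for all large $\delta$.

\medskip\noindent
{\em Nonsingularity at $\xi_c=0$.}
Write $\langle\cdot\rangle$ for the average over $\theta$. The linear part of \eqref{eq:limit} multiplies constants by $-V'(0)=1/2$. For $n\ne0$, it multiplies $\ee^{\ii n\theta}$ by
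\[
\ii n\gamma_c-\mu_n(0)=\frac{\ii}{2\pi}\Big(n-\frac1n\Big),
\]
which is nonzero for $|n|\ge2$. The equations can now be solved in turn.
\begin{itemize}
\item The second harmonic at order $A^2$ determines the second harmonic of $\eta_2$.
\item The first harmonic at order $A^3$ determines $\ii\gamma_2-\mu_1'(0)\langle\eta_2\rangle$. Since $\re\mu_1'(0)\ne0$, it determines $\gamma_2$ and $\langle\eta_2\rangle$.
\item The mean at order $A^2$ determines $\xi_2$.
\item The remaining equations determine $\eta_3$.
\end{itemize}
The other coefficients of \eqref{eq:limit} vanish automatically, so the solution satisfies \eqref{eq:limit} modulo $A^4$.

\medskip\noindent
{\em The sign at $\xi_c=0$.}
Let $\bar\eta=\langle\eta\rangle$. For any $\eta$ of period one in $t$, differentiating $\cV[\eta](t)=\int_{t-1}^t\exp(-\int_u^t\eta)\,du$ gives
\[
\cV[\eta]'+\eta\,\cV[\eta]=1-\ee^{-\bar\eta}=\bar\eta V(\bar\eta).
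\]
Hence $\langle\eta\,\cV[\eta]\rangle=\bar\eta V(\bar\eta)$. Multiply \eqref{eq:limit} by $\eta-\bar\eta=O(A)$ and average. Since $\sigma=0$, the left-hand side averages to zero, and we obtain
\[
\bar\eta\,\big(\langle\cV[\eta]\rangle-V(\bar\eta)\big)=O(A^5).
\]
On the other hand, expanding the exponential to second order gives
\[
\begin{aligned}
\langle\cV[\eta]\rangle-V(\bar\eta)
&=\frac{A^2}2\int_0^1\Big\langle\Big(\frac{\sin\theta-\sin(\theta-2\pi u)}{2\pi}\Big)^2\Big\rangle du+O(A^3)\\
&=\frac{A^2}{8\pi^2}+O(A^3).
\end{aligned}
\]
Thus $\langle\eta_2\rangle=0$. Averaging \eqref{eq:limit} now yields $V(\xi)=1+A^2/(8\pi^2)+O(A^3)$. Since $V'(0)=-1/2$, we conclude that $\xi_2=-1/(4\pi^2)<0$. \qed

\section{Proof of Lemma~\ref{lem:track}}\label{app:track}

Choose a compact neighborhood of the orbits in question on which $U\ge c_0$ and $\lambda-\delta I\ge c_0$, for some $c_0>0$. Stop the process when $x^N$ leaves this neighborhood. Before then, some server has estimate $1$, so no job goes to a server with estimate $2$ or more. The set of servers with estimate at least $3$ can thus only shrink. These servers affect the other coordinates only when they leave that set, which happens at most $\rho N$ times in total.

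The other servers have finitely many transition types. The count of each type, divided by $N$, differs from its compensator by a martingale with jumps $1/N$ and jump rate $O(N)$. By the standard exponential martingale inequality, with probability at least $1-\ee^{-cN}$ the absolute values of these martingales sum to at most $\rho/4$ throughout $[0,T]$. We work on this event.

Apart from the departures from the set above, the fraction $w_0^N$ with estimate $0$ has drift at most $-c_0$ whenever it is positive. Looking back to the last time it was zero, or to time $0$, we get
\[
w_0^N(t)\le\max(2\rho-c_0t,\,1/N)+\rho+\rho/2 .
\]
For small $\rho$ and large $N$, this is at most $4\rho$ throughout, and at most $2\rho$ at time $T$. In particular, $\|y^N-x^N\|=O(\rho)$. The balance equation for $w_0^N$ also shows that
\[
B(t)=\int_0^t\big(\lambda\one\{w_0^N(u)>0\}-\delta I(x^N(u))\big)\,du=O(\rho).
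\]

Jobs are assigned to servers with estimate $0$ at rate $\lambda\one\{w^N_0>0\}$, and uniformly to servers with estimate $1$ at the complementary rate. Replacing $\lambda\one\{w_0^N>0\}$ by $\delta I(x^N)$ turns the drift into that of \eqref{eq:ode}, up to $O(\rho)$. The error caused by this replacement has the form $\int_0^t\varphi(x^N)\,dB$, where $\varphi$ is a Lipschitz function on the chosen neighborhood.

The path $x^N$ is within $O(\rho)$ of a path with bounded Lipschitz constant, and $B$ has bounded derivative. Substituting that path and integrating by parts shows that the error is $O(\rho)$. Gronwall's inequality now gives $\|x^N(t)-\Phi_t(x^N(0))\|\le C\rho$ up to the stopping time. For small $\rho$, the process is therefore not stopped before time $T$. \qed

\end{document}
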